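\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{re}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakgl}{\mathfrak{gl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\calB}{\mathcal{B}}
\renewcommand{\phi}{\varphi}

\title[Symmetries of a parametrized variety]{Computing the symmetry Lie algebra of a parametrized variety: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

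\begin{abstract}
We give a short proof of the theorem of Biaggi, Draisma, Gesmundo, Maraj and Mi\v{s}inov\'a that the symmetry Lie algebra of a parametrized variety can be computed in randomized polynomial time. When the sample points are variables, a permutation argument shows that Gaussian elimination returns a constant answer. Random sample points follow the same computation, so they return the same answer. The argument also controls the bit complexity for inputs of exponential degree.
\end{abstract}

\maketitle

\section{Introduction}

Consider a rational map $\phi=(f_1,\ldots,f_n)\colon \CC^m \dashrightarrow \CC^n$ with components in $\QQ(x)=\QQ(x_1,\ldots,x_m)$, and let $X$ be the Zariski closure of its image. The matrices $g\in\GL_n(\CC)$ with $gX=X$ form a closed subgroup. Its Lie algebra
\[
\frakg_X=\{A\in\frakgl_n(\CC)\mid e^{tA}X=X \text{ for all } t\in\CC\}
\]
is the \emph{symmetry Lie algebra} of $X$. We put $\frakg_{X,\QQ}=\frakg_X\cap\frakgl_n(\QQ)$.

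When equations for $X$ are available, finding $\frakg_X$ is a matter of linear algebra; this is exploited in \cite{MW19,MP23,KV24}. Kayal \cite{Kay12} computes the Lie algebra of the stabilizer of a polynomial by evaluation at random points. For manifolds, \cite{CMP20,OZKB23} recover infinitesimal symmetries from sampled points and tangent spaces. Biaggi, Draisma, Gesmundo, Maraj and Mi\v{s}inov\'a \cite{BDGMM26} showed that, for a parametrized variety, sampling gives an exact algorithm that runs in polynomial time. The aim of this note is to simplify their proof.

\subsection*{Computing the symmetry Lie algebra}

\begin{thm}[{\cite[Theorem~1.1]{BDGMM26}}]\label{thm:main}
There is a Monte Carlo algorithm that, given $\phi\in\QQ(x)^n$ and $0<\epsilon\le 1/2$, runs in polynomial time and returns a basis of $\frakg_{X,\QQ}$ with probability at least $1-\epsilon$. Otherwise it returns ``fail'' or a basis of another subspace of $\frakgl_n(\QQ)$.
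\end{thm}

We allow both input formats of \cite{BDGMM26}. In the \emph{standard encoding}, the numerator and denominator of each $f_i$ are lists of coefficients and exponent vectors. In the \emph{circuit encoding}, each $f_i$ is built from variables and rational constants by addition, multiplication and inversion gates, and no gate inverts the zero function. Let $L$ be the bit length of the input. After discarding unused variables we have $m,n\le L$. ``Polynomial'' means polynomial in $L$ and $\log(1/\epsilon)$, and we prove the time bound in each of the following senses.

\begin{itemize}
\item[(a)] In either encoding, polynomially many arithmetic operations in $\QQ$ suffice.
\item[(b)] In the standard encoding, with unary or binary exponents, polynomially many bit operations suffice, and the output is written in binary.
\item[(c)] In the circuit encoding, polynomially many bit operations suffice, and the entries of the output are written as circuits without variables. Given an upper bound on the bit length of some basis of $\frakg_{X,\QQ}$, the output can be written in binary, in time that is also polynomial in this bound.
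\end{itemize}

The running-time analysis in \cite[Proposition~3.2]{BDGMM26} covers (a), and (b) for unary exponents. It does not address the size of the values of functions of exponential degree. For circuits, the provision on the output in (c) is unavoidable: every basis of $\frakg_{X,\QQ}$ may have exponential length in binary (Example~\ref{ex:large}).

\subsection*{Comparison with the original proof}

The proof in \cite{BDGMM26} passes from the ideal of $X$ to its tangent spaces, and from there, through the smooth locus, to the Jacobian of $\phi$. Its main step bounds the degree of a hypersurface containing all bad samples. This takes three estimates: for the poles of $\phi$, for the points where the Jacobian drops rank, and for a minor of a linear system whose coefficients are themselves minors. Derivatives of circuits are computed by the Baur--Strassen theorem.

We keep the sampling algorithm of \cite{BDGMM26}, up to its parameters and the way the linear system is written, but we never describe the bad samples. Instead we take variables as sample points and show, by permuting them, that the output does not depend on them (Theorem~\ref{thm:generic}). It then only matters that the computation has few steps. The three estimates disappear, and so do tangent spaces, smooth points, $\dim X$ and the Baur--Strassen theorem. The price is that our sample points have more digits, although still polynomially many.

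The other ingredients are known, and we include their proofs. Lemma~\ref{lm:criterion} is a function-field form of \cite[Corollary~2.3]{BDGMM26}, which we derive by extending a derivation. Lemma~\ref{lm:run} is the standard principle behind identity testing for straight-line programs \cite{Sch79,Sch80,IM83}. Reading off the field of definition of a subspace from its echelon basis is classical.

\subsection*{Organization of this paper}
Section~\ref{sec:char} describes $\frakg_X$ by a single linear system over a field of rational functions. Section~\ref{sec:alg} deduces Theorem~\ref{thm:main} in the senses covered by the original proof. Section~\ref{sec:bits} is needed only for the additional bit bounds, for circuits and binary exponents.

\section{An algebraic characterization of the symmetry Lie algebra}\label{sec:char}

We regard $\phi$ as a column vector and write $J=(\partial f_i/\partial x_j)\in\QQ(x)^{n\times m}$ for its Jacobian matrix.

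\begin{lm}\label{lm:criterion}
A matrix $A\in\frakgl_n(\CC)$ lies in $\frakg_X$ if and only if $A\phi=Jv$ for some $v\in\CC(x)^m$.
\end{lm}

\begin{proof}
Let $I=\{u\in\CC[y_1,\ldots,y_n]\mid u(\phi)=0\}$ be the ideal of $X$, and let $\delta=\sum_i (Ay)_i\,\partial/\partial y_i$. Taylor's formula
\[
u(e^{tA}q)=\sum_{k\ge0}\frac{t^k}{k!}\,(\delta^k u)(q)
\]
shows that $e^{tA}X\subseteq X$ for all $t$ if and only if $\delta I\subseteq I$. Since $e^{-tA}$ is inverse to $e^{tA}$, the former condition means that $A\in\frakg_X$.

If $A\phi=Jv$, the chain rule gives $(\delta u)(\phi)=\sum_j v_j\,\partial (u(\phi))/\partial x_j$, so $\delta I\subseteq I$. Conversely, if $\delta I\subseteq I$, then $\delta$ induces a $\CC$-derivation of $\CC[y]/I=\CC[f_1,\ldots,f_n]$ that sends $\phi$ to $A\phi$. Extend it to the fraction field, and then to $\CC(x)$. This is possible because, in characteristic zero, derivations extend along finitely generated field extensions \cite[Chapter~VIII, \S5]{Lan02}: adjoin one generator at a time, sending it to $0$ if it is transcendental and differentiating its minimal equation otherwise. Like every $\CC$-derivation of $\CC(x)$, the extension has the form $\sum_j v_j\,\partial/\partial x_j$. Hence $A\phi=Jv$.
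\end{proof}

We now impose this condition in several independent copies of the variables. Let $r=n^2+1$, let $z_1,\ldots,z_r$ be disjoint $m$-tuples of variables, and put $F=\CC(z_1,\ldots,z_r)$. For $0\le s\le r$, let $V_s$ be the $F$-vector space of all $A\in F^{n\times n}$ for which there are $v_1,\ldots,v_s\in F^m$ with
\begin{equation}\label{eq:system}
A\phi(z_i)=J(z_i)v_i\qquad (i=1,\ldots,s).
\end{equation}
Viewing matrices as rows of length $n^2$, every space of matrices has a unique basis in reduced row echelon form, which we call its \emph{echelon basis}. Gaussian elimination produces the echelon basis of $V_s$ from \eqref{eq:system} without leaving the field $\QQ(z_1,\ldots,z_s)$.

\begin{thm}\label{thm:generic}
The echelon basis $\calB$ of $V_r$ has entries in $\QQ$. It is a basis of $\frakg_X$ over $\CC$ and of $\frakg_{X,\QQ}$ over $\QQ$.
\end{thm}

\begin{proof}
Since $V_0\supseteq\cdots\supseteq V_r$ and $r>n^2$, we have $V_s=V_{s+1}$ for some $s<r$. Let $\calB$ be the echelon basis of this space. As the echelon basis of $V_s$, it has entries in $\QQ(z_1,\ldots,z_s)$, so it does not involve $z_{s+1}$. A permutation of $z_1,\ldots,z_{s+1}$ is an automorphism of $F$ that preserves $V_{s+1}$, so by uniqueness it fixes every entry of $\calB$. Therefore $\calB$ involves none of the $z_i$, and its entries are in $\QQ$.

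The solvability of a linear system is unaffected by field extension. So by Lemma~\ref{lm:criterion}, for every $t\ge1$ the constant matrices in $V_t$ are exactly the elements of $\frakg_X$. This gives
\[
\calB\subseteq\frakg_X\subseteq V_r\subseteq V_s=\operatorname{span}_F\calB,
\]
whence $V_r=V_s$. Finally, the coordinates of a matrix in the basis $\calB$ are its entries in the pivot positions. They lie in $\CC$ for elements of $\frakg_X$, and in $\QQ$ for elements of $\frakg_{X,\QQ}$.
\end{proof}

\section{A polynomial-time algorithm}\label{sec:alg}

Algorithm~\ref{alg:main} solves \eqref{eq:system} with random points in place of the $z_i$. The number $T$ in its first line is a polynomial in $L$, which we specify below.

\begin{algorithm}[ht]
\caption{Computes the echelon basis of $\frakg_{X,\QQ}$.}\label{alg:main}
\begin{algorithmic}[1]
\Require $\phi\in\QQ(x)^n$ and $0<\epsilon\le1/2$;
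\Ensure the basis $\calB$, with probability at least $1-\epsilon$;
\State $r\gets n^2+1$ and $N\gets 2^{T+1+\lceil\log_2(1/\epsilon)\rceil}$;
\State draw $p=(p_1,\ldots,p_r)$ uniformly from $\{1,\ldots,N\}^{rm}$;
\State evaluate $\phi(p_i)$ and $J(p_i)$ for all $i$, returning ``fail'' upon a division by zero;
\State solve the linear system $A\phi(p_i)=J(p_i)v_i$, $1\le i\le r$, for $(A,v_1,\ldots,v_r)$;
\State \Return the echelon basis of the space of matrices $A$ that occur in solutions.
\end{algorithmic}
\end{algorithm}

An \emph{arithmetic procedure} takes a point $p$ with coordinates in any field and proceeds in steps. A step loads $0$, $1$ or a coordinate of $p$; or adds, subtracts or multiplies two earlier results; or inverts an earlier result, failing if it is zero. What the procedure does next, including which results it outputs, depends only on which earlier results are zero. Its \emph{generic run} is its run on a tuple $z$ of variables, in the field $\QQ(z)$.

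For a given $\phi$, lines 3--5 form an arithmetic procedure. Indeed, we build constants from their binary digits and powers by repeated squaring. We obtain $J(p_i)$ by carrying along the $m$ partial derivatives of each intermediate value, which requires no further inversions. The rest is Gaussian elimination on a system with $rn$ equations and $n^2+rm$ unknowns. In both encodings, the number of steps is thus bounded by a fixed polynomial $T=T(L)$, whatever the field and the point.

For $u\in\ZZ[z]$, let $\|u\|$ be the sum of the absolute values of the coefficients, so that $\|uw\|\le\|u\|\|w\|$. The bound on $\|U\|$ in the next lemma is used only in Section~\ref{sec:bits}.

\begin{lm}\label{lm:run}
Suppose that the generic run of an arithmetic procedure ends without failure after at most $T$ steps. Then its results can be written as $u_t/w_t$ with $u_t,w_t\in\ZZ[z]$, and there is a nonzero $U\in\ZZ[z]$ with
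\[
\deg U\le 2^{T+1},\qquad \|U\|\le 2^{2^{T+1}},
\]
such that the following holds over every field. If $U(p)\neq0$, then the run on $p$ takes the same steps as the generic run, and its results are $u_t(p)/w_t(p)$, with $w_t(p)\ne0$.
\end{lm}

\begin{proof}
Give loaded elements the denominator $1$, and compute with fractions by the usual rules, never cancelling. By induction on $t$, the numerator $u_t$ and denominator $w_t$ of the $t$-th result have degree at most $2^t$ and norm at most $\frac12\,2^{2^t}$. So the product $U$ of the nonzero $u_t$ satisfies the two bounds. Each $w_t$ is a product of earlier nonzero numerators. Hence, if $U(p)\ne0$, no $w_t$ vanishes at $p$, and $u_t(p)=0$ only when $u_t=0$. By induction on $t$, the two runs see the same zeros and take the same steps.
\end{proof}

\begin{prop}\label{prop:correct}
The output of Algorithm~\ref{alg:main} is $\calB$ with probability at least $1-\epsilon$.
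\end{prop}

\begin{proof}
The generic run of lines 3--5 does not fail, because the input never inverts the zero function. It outputs the echelon basis $\calB$ of $V_r$. Let $U$ be as in Lemma~\ref{lm:run}. By the Schwartz--Zippel lemma \cite{Sch80,Zip79}, we have $U(p)=0$ with probability at most $\deg U/N\le\epsilon$. If $U(p)\neq0$, the algorithm returns the value of $\calB$ at $p$. This is $\calB$ itself, since $\calB$ is constant by Theorem~\ref{thm:generic}.
\end{proof}

\begin{prop}\label{prop:time}
Algorithm~\ref{alg:main} uses polynomially many arithmetic operations. In the standard encoding with unary exponents, it uses polynomially many bit operations.
\end{prop}

\begin{proof}
The coordinates of $p$ have $O(T+\log(1/\epsilon))$ bits, and lines 3--5 take at most $T$ steps. With unary exponents, the input polynomials have degree at most $L$, so the numbers in line 3 have polynomial bit length. Gaussian elimination over $\QQ$ takes polynomially many bit operations \cite{Edm67}.
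\end{proof}

Any output other than ``fail'' is an echelon basis of some subspace. We have therefore proved Theorem~\ref{thm:main} in sense (a), and in sense (b) for unary exponents.

\begin{re}
If $\phi$ has complex coefficients, let the procedure load them as constants. Theorem~\ref{thm:generic} then holds with $\CC$ in place of $\QQ$, and Lemma~\ref{lm:run} gives a nonzero $U\in\CC[z]$ for runs over $\CC$. So a uniformly random $p\in[0,1]^{rm}$ yields a basis of $\frakg_X$ with probability $1$. This recovers the Blum--Shub--Smale version of the theorem stated in \cite{BDGMM26}.
\end{re}

\section{Inputs of exponential degree}\label{sec:bits}

This section proves (c) and the remaining case of (b). We first show that binary output cannot be required for all circuits.

\begin{ex}\label{ex:large}
Let $c=2^{2^k}$ and $\phi(x)=(x,cx)$. Repeated squaring gives circuits for $\phi$ with $O(k)$ gates. By Lemma~\ref{lm:criterion}, $\frakg_X$ is the hyperplane
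\[
c\,a_{11}+c^2a_{12}-a_{21}-c\,a_{22}=0
\]
in $\frakgl_2(\CC)$. Write any basis of $\frakg_{X,\QQ}$ as a $3\times4$ matrix. By Cramer's rule, $c$ is, up to sign, a quotient of two maximal minors of this matrix. The basis therefore has bit length $\Omega(2^k)$, and no algorithm can print it in binary in polynomial time.
\end{ex}

To keep the intermediate numbers small, we run lines 3--5 modulo a random prime, as in \cite{Sch79,IM83}. We use three standard facts.
\begin{itemize}
\item There are $\Omega(2^\lambda/\lambda)$ primes with exactly $\lambda$ bits (Chebyshev).
\item Primality can be tested in polynomial time \cite{AKS04}.
\item Let $\ell>2H^2$ be prime, and let $\alpha/\beta$ be a reduced fraction with $|\alpha|\le H$ and $0<\beta\le H$. Then $\alpha/\beta$ is determined by its residue modulo $\ell$, and the extended Euclidean algorithm recovers it in time polynomial in $\log\ell$ \cite{WGD82}.
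\end{itemize}

\begin{prop}\label{prop:modular}
In either encoding, given an integer $h\ge1$, the following can be computed with probability at least $1-3\epsilon$, using a number of bit operations polynomial in $L$, $\log(1/\epsilon)$ and $h$:
\begin{enumerate}
\item circuits without variables for the entries of $\calB$;
\item these entries in binary, provided that their numerators and denominators are at most $2^h$ in absolute value.
\end{enumerate}
\end{prop}

\begin{proof}
Draw $p$ as in Algorithm~\ref{alg:main}. With probability at least $1-\epsilon$, the integer $U(p)$ is nonzero. Since $|U(p)|\le(2N)^{2^{T+1}}$, it then has at most $M=2^{T+1}\log_2(2N)$ prime divisors. Choose $\lambda=O(T+h+\log(1/\epsilon))$ such that $\lambda\ge2h+3$ and there are at least $M/\epsilon$ primes with $\lambda$ bits. Test $O(\lambda\log(1/\epsilon))$ random $\lambda$-bit integers, and let $\ell$ be the first prime among them. The probability of finding none is at most $\epsilon$, and so is the probability that $\ell$ divides the nonzero integer $U(p)$.

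Now run lines 3--5 on $p$ in $\FF_\ell$, at a cost polynomial in $T$ and $\lambda$. If $\ell\nmid U(p)$, then by Lemma~\ref{lm:run} this run and the run in $\QQ$ both take the steps of the generic run. So the list of steps taken, with the coordinates of $p$ as constants, is a circuit that computes $\calB$ over $\QQ$. This proves (1).

For (2), let $\alpha/\beta=u_t/w_t$ be an entry of $\calB$ in lowest terms. Since $\beta u_t=\alpha w_t$, the computed residue $\rho=u_t(p)/w_t(p)\in\FF_\ell$ satisfies $\beta\rho=\alpha$. As $\ell>2^{2h+1}$, we recover $\alpha/\beta$ from $\rho$ by the third fact, with $H=2^h$.
\end{proof}

We return ``fail'' if no prime is found, if zero is inverted, or if the reconstruction does not succeed. Any other output reduces modulo $\ell$ to an echelon basis, so it is a basis of some subspace. Replacing $\epsilon$ by $\epsilon/3$ now gives (c), because the bit length of $\calB$ is polynomial in that of any other basis of $\frakg_{X,\QQ}$ \cite{Edm67}. For (b), it remains to see that $h$ can be taken polynomial in $L$.

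\begin{lm}\label{lm:height}
In the standard encoding with binary exponents, the bit length of $\calB$ is bounded by a polynomial in $L$.
\end{lm}

\begin{proof}
Call $u\in\ZZ[x]$ \emph{small} if $\deg u$ and $\|u\|$ are at most $2^{L^{O(1)}}$. Partial derivatives of small polynomials are small, and so are products and determinants formed from polynomially many small polynomials. Clearing denominators, write $\phi=a/b$ with $b$ and the components of $a$ small. Then $b^2J$ and $b^2\phi$ have small entries.

Let $k$ be the rank of $J$. By Lemma~\ref{lm:criterion}, $A\in\frakg_X$ if and only if all minors of size $k+1$ of the matrix $b^2(J\mid A\phi)$ vanish. These minors are linear forms in $A$ with small coefficients. Collecting the coefficients of the monomials in $x$, we obtain linear equations for $\frakg_X$ whose coefficients are integers of polynomial bit length. At most $n^2$ of these equations suffice, and Gaussian elimination turns them into $\calB$. Hence $\calB$ has polynomial bit length \cite{Edm67}.
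\end{proof}

Proposition~\ref{prop:modular} and Lemma~\ref{lm:height} give (b) for binary exponents. Theorem~\ref{thm:main} is thus proved in all three senses.

\begin{thebibliography}{BDGMM26}

\bibitem[AKS04]{AKS04}
M.~Agrawal, N.~Kayal and N.~Saxena.
PRIMES is in P.
\emph{Ann. of Math.} 160 (2004), 781--793.

\bibitem[BDGMM26]{BDGMM26}
B.~Biaggi, J.~Draisma, F.~Gesmundo, A.~Maraj and M.~Mi\v{s}inov\'a.
Computing the continuous symmetries of a parametrized variety.
arXiv:2607.02676, 2026.

\bibitem[CMP20]{CMP20}
J.~Cahill, D.~G.~Mixon and H.~Parshall.
Lie PCA: Density estimation for symmetric manifolds.
arXiv:2008.04278, 2020.

\bibitem[Edm67]{Edm67}
J.~Edmonds.
Systems of distinct representatives and linear algebra.
\emph{J. Res. Nat. Bur. Standards} 71B (1967), 241--245.

\bibitem[IM83]{IM83}
O.~H.~Ibarra and S.~Moran.
Probabilistic algorithms for deciding equivalence of straight-line programs.
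\emph{J. ACM} 30 (1983), 217--228.

\bibitem[Kay12]{Kay12}
N.~Kayal.
Affine projections of polynomials.
In \emph{Proceedings of STOC 2012}, 643--662.

\bibitem[KV24]{KV24}
T.~Kahle and J.~Vill.
Efficiently deciding if an ideal is toric after a linear coordinate change.
arXiv:2408.14323, 2024.

\bibitem[Lan02]{Lan02}
S.~Lang.
\emph{Algebra}, revised third edition.
Springer, 2002.

\bibitem[MP23]{MP23}
A.~Maraj and A.~Pal.
Symmetry Lie algebras of varieties with applications to algebraic statistics.
arXiv:2309.10741, 2023.

\bibitem[MW19]{MW19}
V.~Makam and A.~Wigderson.
Singular tuples of matrices is not a null cone (and, the symmetries of algebraic varieties).
arXiv:1909.00857, 2019.

\bibitem[OZKB23]{OZKB23}
S.~E.~Otto, N.~Zolman, J.~N.~Kutz and S.~L.~Brunton.
A unified framework to enforce, discover, and promote symmetry in machine learning.
arXiv:2311.00212, 2023.

\bibitem[Sch79]{Sch79}
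A.~Sch\"onhage.
On the power of random access machines.
In \emph{ICALP 1979}, Lecture Notes in Comput. Sci. 71, 520--529.

\bibitem[Sch80]{Sch80}
J.~T.~Schwartz.
Fast probabilistic algorithms for verification of polynomial identities.
\emph{J. ACM} 27 (1980), 701--717.

\bibitem[WGD82]{WGD82}
P.~S.~Wang, M.~J.~T.~Guy and J.~H.~Davenport.
$p$-adic reconstruction of rational numbers.
\emph{SIGSAM Bull.} 16(2) (1982), 2--3.

\bibitem[Zip79]{Zip79}
R.~Zippel.
Probabilistic algorithms for sparse polynomials.
In \emph{EUROSAM 1979}, Lecture Notes in Comput. Sci. 72, 216--226.

\end{thebibliography}

\end{document}
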